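\documentclass[12pt,reqno]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A finite proof of Hirose's relation at roots of unity]{A finite proof of Maesaka's analogue of Hirose's relation at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M32, 05A30, 39A13}
\keywords{finite multiple harmonic $q$-series, roots of unity, $q$-difference equations, cyclic sum formula}
\begin{abstract}
Maesaka recently lifted Hirose's Kawashima-type relation to finite multiple harmonic $q$-series at roots of unity. We give a short proof of his theorem, based on a finite telescoping sum and the Leibniz rule for the $q$-difference operator. The same difference equation gives a direct proof of the cyclic sum formula conjectured by Hessami Pilehrood, Hessami Pilehrood, and Tauraso and first proved by Maesaka.
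\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a positive integer and $q$ a primitive $N$-th root of unity. An index is a finite sequence $\bk=(k_1,\dots,k_r)$ of positive integers. Its finite multiple harmonic $q$-series is
\[
z_N(\bk;q)\coloneqq\sum_{0<n_1<\cdots<n_r<N}\prod_{i=1}^r\frac{q^{(k_i-1)n_i}}{[n_i]_q^{k_i}},
\qquad [n]_q\coloneqq\frac{1-q^n}{1-q},
\]
with $z_N(\varnothing;q)\coloneqq1$. Bachmann, Takeyama, and Tasaka \cite{btt} found two specializations of these numbers. For prime $N$, reduction modulo $1-q$ gives the components of the finite multiple zeta value $\zeta_{\mathcal{A}}(\bk)$ of Kaneko and Zagier. For $q=e^{2\pi i/N}$, they have a limit as $N\to\infty$, which Hirose \cite{h1} identified with his refined symmetric multiple zeta value $\zeta_{\mathcal{RS}}(\bk)$.

The linear part of Kawashima's relations \cite{k} attaches a relation among multiple zeta values to every harmonic product $\bk*\bl$ of non-empty indices. Hirose deduced a counterpart for $\zeta_{\mathcal{RS}}$ from the product formula for Bouillot's multitangent functions \cite{b1}.

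\begin{Thm}[Hirose {\cite[Theorem 9]{h2}}]\label{thm:hirose}
Let $\bk$ and $\bl$ be non-empty indices whose first and last entries are at least $2$. Then
\[
\zeta_{\mathcal{RS}}\bigl(({}_{\down}(\bk*\bl)_{\down})^{\vee}\bigr)=0.
\]
\end{Thm}

The arrows lower the first and last entries by $1$, and $\vee$ is the Hoffman dual. Maesaka showed that the relation holds for each $N$ if $*=*_1$ is replaced by the $q$-harmonic product $*_q$. The definitions are recalled in Section \ref{sec:main}.

\begin{Thm}[Maesaka {\cite[Theorem 1.2]{m}}]\label{thm:main}
Let $\bk$ and $\bl$ be non-empty indices whose first and last entries are at least $2$. Then
\[
z_N\bigl(({}_{\down}(\bk*_q\bl)_{\down})^{\vee};q\bigr)=0.
\]
\end{Thm}

By the two specializations above, this contains Theorem \ref{thm:hirose} and its analogue for $\zeta_{\mathcal{A}}$. The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{m}, which works with infinite series in the region $|q|<1$. It establishes a two-parameter duality by the connected sum method of Seki and Yamamoto \cite{sy} and extends it to boundary values of the parameters. It then expands a product of two series by Heine's summation formula, compares coefficients in a topological basis, and lets $q$ tend to the root of unity.

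The purpose of this note is to give a simpler proof, in which $q$ is a root of unity throughout. We construct rational functions of a variable $x$ that satisfy a $q$-difference equation up to an error of order $x^N$. The coefficient of $x^N$ in the error is a fixed non-zero multiple of $z_N(({}_{\down}\bk_{\down})^{\vee};q)$. Since $q^N=1$, a difference $A(qx)-A(x)$ has no term in $x^N$, and Theorem \ref{thm:main} follows from this remark and the Leibniz rule. No duality theorem, hypergeometric summation, convergence argument, or limit is needed.

Our rational functions are modelled on Maesaka's series $\widetilde{\zeta}_q(\bk;t)$. The product $E_n$ below is the weight factor of that series with the range of summation reversed, and the telescoping in Lemma \ref{lem:steps} is a finite form of the one used in \cite{m,sy}. The difference equation is a $q$-analogue of the familiar one for Hurwitz multizeta functions (see \cite{b2}), and obtaining a harmonic product formula from a Leibniz rule is a standard device. What we add is the observation that, at a root of unity, $z_N$ appears as the boundary term of the telescoping sum, in a degree that the difference operator misses.

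Maesaka applied Theorem \ref{thm:main} to prove the following formula, conjectured by Hessami Pilehrood, Hessami Pilehrood, and Tauraso \cite[Conjecture 1.1 (i)]{hphpt}. We write $\{1\}^d$ for a string of $d$ ones.

\begin{Thm}[Maesaka {\cite[Theorem 1.5]{m}}]\label{thm:cyclic}
Let $t\geq0$, let $d_j$ $(j\in\ZZ/(t+1)\ZZ)$ be non-negative integers, and suppose that $N>r\coloneqq d_0+\cdots+d_t+2t$. Then
\[
\sum_{j=0}^tz_N\bigl(\{1\}^{d_j},2,\{1\}^{d_{j+1}},2,\dots,2,\{1\}^{d_{j+t}};q\bigr)
=\frac{(-1)^t}{N}\binom{N+t}{r+1}(1-q)^r.
\]
\end{Thm}

His deduction also uses a variant of an identity of Tanaka and Wakabayashi \cite{tw} and the known value of $z_N(\{1\}^d;q)$. We obtain the formula without these, by taking a determinant in our difference equation.

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:cyclic} that of Theorem \ref{thm:cyclic}. Neither proof relies on the results cited above.

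\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Theorems \ref{thm:main} and \ref{thm:cyclic} are trivial for $N=1$, so we assume $N\geq2$.

\subsection{A \texorpdfstring{$q$}{q}-difference equation}
For a non-empty index $\bk=(k_1,\dots,k_r)$, we write, as in \cite{m},
\begin{align*}
{}_{\up}\bk&\coloneqq(k_1+1,k_2,\dots,k_r),&{}_{-}\bk&\coloneqq(k_2,\dots,k_r),\\
{}_{\down}\bk&\coloneqq(k_1-1,k_2,\dots,k_r),&\bk_{\down}&\coloneqq(k_1,\dots,k_{r-1},k_r-1).
\end{align*}
The Hoffman dual $\bk^{\vee}$ is obtained by writing each entry as $1+\cdots+1$ and interchanging commas and plus signs. For example, $(3,1)^{\vee}=(1,1,2)$. An index is admissible if it is empty or its last entry is at least $2$.

We regard rational functions of $x$ without a pole at $0$ as elements of $\CC[[x]]$, and put
\[
\Delta A(x)\coloneqq A(qx)-A(x),\qquad
u\coloneqq\frac{(1-q)x}{1-x},\qquad
\phi_k\coloneqq\frac{1-q}{1-x}\,u^{k-1}\quad(k\geq1).
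\]
For $1\leq n\leq N$ and an index $\bm=(m_1,\dots,m_a)$, let
\[
E_n\coloneqq\prod_{n\leq j<N}\frac{(1-q^j)x}{1-q^jx},\qquad
Z(\bm)\coloneqq\sum_{0<n_1<\cdots<n_{a+1}=N}E_{n_1}\prod_{i=1}^a\frac{q^{(m_i-1)n_i}}{[n_i]_q^{m_i}}.
\]
Thus $Z(\varnothing)=E_N=1$, while $Z(\bm)$ is divisible by $x$ for $\bm\neq\varnothing$.

\begin{Lem}\label{lem:steps}
Every index $\bm$ satisfies
\begin{equation}\label{eq:comma}
Z(1,\bm)\equiv uZ(\bm)-(1-q)N\,z_N(\bm;q)\,x^N\pmod{x^{N+1}},
\end{equation}
and every non-empty index $\bm$ satisfies
\begin{equation}\label{eq:plus}
\Delta Z({}_{\up}\bm)=\phi_1Z(\bm).
\end{equation}
\end{Lem}

\begin{proof}
For $0<n<N$, the definition of $E_n$ and the equation $q^N=1$ give
\[
\frac{E_{n+1}}{E_n}=\frac{1-q^nx}{(1-q^n)x}=1+\frac{1}{[n]_q\,u},\qquad
\frac{E_n(qx)}{E_n(x)}=\frac{1-q^nx}{q^n(1-x)}=1+\frac{[n]_q}{q^n}\phi_1.
\]
The second identity says that $\frac{q^n}{[n]_q}\Delta E_n=\phi_1E_n$, which proves \eqref{eq:plus} term by term. The first gives
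\[
\sum_{0<n<n_1}\frac{E_n}{[n]_q}=\sum_{0<n<n_1}u(E_{n+1}-E_n)=uE_{n_1}-uE_1,
\]
and hence $Z(1,\bm)=uZ(\bm)-z_N(\bm;q)\,uE_1$. Since $\prod_{0<j<N}(1-q^j)=N$, we have $uE_1\equiv(1-q)Nx^N\pmod{x^{N+1}}$, and \eqref{eq:comma} follows.
\end{proof}

Put $F(\varnothing)\coloneqq1$. For a non-empty admissible index $\bk=(k_1,\dots,k_r)$, put
\[
F(\bk)\coloneqq Z\bigl({}_{\up}((\bk_{\down})^{\vee})\bigr),\qquad
f(\bk)\coloneqq
\begin{cases}
z_N\bigl(({}_{\down}\bk_{\down})^{\vee};q\bigr)&\text{if }k_1\geq2,\\
0&\text{if }k_1=1,
\end{cases}
\]
where $({}_{\down}(2)_{\down})^{\vee}$ means $\varnothing$. Note that $F(\bk)$ is divisible by $x$ for $\bk\neq\varnothing$.

\begin{Prop}[Difference equation]\label{prop:diff}
Let $c\coloneqq(1-q)^2N$. For every non-empty admissible index $\bk$,
\[
\Delta F(\bk)\equiv\phi_{k_1}F({}_{-}\bk)-cf(\bk)x^N\pmod{x^{N+1}}.
\]
\end{Prop}

\begin{proof}
Let $\bm\coloneqq\varnothing$ if $r=1$, and $\bm\coloneqq{}_{\up}((({}_{-}\bk)_{\down})^{\vee})$ otherwise, so that $F({}_{-}\bk)=Z(\bm)$. Interchanging commas and plus signs shows that $(\bk_{\down})^{\vee}=(\{1\}^{k_1-1},\bm)$. Hence \eqref{eq:plus} gives
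\[
\Delta F(\bk)=\phi_1Z(\{1\}^{k_1-1},\bm).
\]
For $k_1=1$ this is the assertion. For $k_1\geq2$, we remove the $k_1-1$ leading ones one at a time by \eqref{eq:comma}. Every error term after the first is multiplied by a positive power of $u$, and so vanishes modulo $x^{N+1}$. Since $(\{1\}^{k_1-2},\bm)=({}_{\down}\bk_{\down})^{\vee}$, we get
\[
Z(\{1\}^{k_1-1},\bm)\equiv u^{k_1-1}Z(\bm)-(1-q)Nf(\bk)x^N\pmod{x^{N+1}}.
\]
It remains to multiply by $\phi_1$, whose constant term is $1-q$.
\end{proof}

\subsection{The Leibniz rule}
We extend all operations on indices, as well as $F$ and $f$, by $\CC$-linearity. The $q$-harmonic product has unit $\varnothing$, and for non-empty $\bk$ and $\bl$ it is given by
\begin{equation}\label{eq:harmonic}
\begin{split}
\bk*_q\bl&=(k_1,{}_{-}\bk*_q\bl)+(l_1,\bk*_q{}_{-}\bl)\\
&\quad+(k_1+l_1,{}_{-}\bk*_q{}_{-}\bl)+(1-q)(k_1+l_1-1,{}_{-}\bk*_q{}_{-}\bl).
\end{split}
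\end{equation}
A product of admissible indices is a linear combination of admissible indices. Since $\phi_1=u+(1-q)$, the functions $\phi_k$ obey the matching rule
\begin{equation}\label{eq:phi}
\phi_k\phi_l=\phi_{k+l}+(1-q)\phi_{k+l-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For admissible indices $\bk$ and $\bl$, let
\[
D(\bk,\bl)\coloneqq F(\bk*_q\bl)-F(\bk)F(\bl).
\]
This series has constant term $0$, and it vanishes if $\bk$ or $\bl$ is empty. Suppose that both are non-empty, and apply the Leibniz rule
\[
\Delta(AB)=(\Delta A)B+A(\Delta B)+(\Delta A)(\Delta B)
\]
to $A=F(\bk)$ and $B=F(\bl)$. Every factor on the right is divisible by $x$, so the error terms in Proposition \ref{prop:diff} disappear modulo $x^{N+1}$, and
\[
\Delta\bigl(F(\bk)F(\bl)\bigr)\equiv\phi_{k_1}F({}_{-}\bk)F(\bl)+\phi_{l_1}F(\bk)F({}_{-}\bl)+\phi_{k_1}\phi_{l_1}F({}_{-}\bk)F({}_{-}\bl).
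\]
Applying Proposition \ref{prop:diff} to each term of \eqref{eq:harmonic} and using \eqref{eq:phi}, we also have, modulo $x^{N+1}$,
\begin{align*}
\Delta F(\bk*_q\bl)&\equiv\phi_{k_1}F({}_{-}\bk*_q\bl)+\phi_{l_1}F(\bk*_q{}_{-}\bl)+\phi_{k_1}\phi_{l_1}F({}_{-}\bk*_q{}_{-}\bl)\\
&\quad-cf(\bk*_q\bl)x^N.
\end{align*}
Subtracting gives
\begin{equation}\label{eq:key}
\begin{split}
\Delta D(\bk,\bl)&\equiv\phi_{k_1}D({}_{-}\bk,\bl)+\phi_{l_1}D(\bk,{}_{-}\bl)+\phi_{k_1}\phi_{l_1}D({}_{-}\bk,{}_{-}\bl)\\
&\quad-cf(\bk*_q\bl)x^N\pmod{x^{N+1}}.
\end{split}
\end{equation}

The operator $\Delta$ multiplies the coefficient of $x^n$ by $q^n-1$, which is non-zero for $0<n<N$. Therefore, if $x^N$ divides the three values of $D$ on the right of \eqref{eq:key}, it also divides $D(\bk,\bl)$. By induction on the total number of entries, $x^N$ divides $D(\bk,\bl)$ for all admissible $\bk$ and $\bl$.

Now let $\bk$ and $\bl$ be as in the theorem. Since $k_1,l_1\geq2$, both $\phi_{k_1}$ and $\phi_{l_1}$ are divisible by $x$, and \eqref{eq:key} reduces to
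\[
\Delta D(\bk,\bl)\equiv-cf(\bk*_q\bl)x^N\pmod{x^{N+1}}.
\]
The left side has no term in $x^N$, because $q^N=1$. As $c\neq0$, we conclude that $f(\bk*_q\bl)=0$. Every index in \eqref{eq:harmonic} has first entry at least $2$, so this is the required identity.
\end{proof}

\section{Proof of Theorem \ref{thm:cyclic}}\label{sec:cyclic}

We write Proposition \ref{prop:diff} as a linear system and take its determinant, as in the classical Abel--Liouville formula.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Put $a\coloneqq t+1$ and $k_j\coloneqq d_j+2$ for $j\in\ZZ/a\ZZ$, so that $\sum_jk_j=r+2$. Since
\[
({}_{\down}(k_j,\dots,k_{j+t})_{\down})^{\vee}=(\{1\}^{d_j},2,\{1\}^{d_{j+1}},2,\dots,2,\{1\}^{d_{j+t}}),
\]
the sum to be evaluated is $S\coloneqq\sum_jf(k_j,\dots,k_{j+a-1})$.

Let $e_{i,j}$ $(i,j\in\ZZ/a\ZZ)$ be the $a\times a$ matrix units, and let $y$ be a new variable. Consider the following matrices over $\CC[[x,y]]$:
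\begin{align*}
P(x)&\coloneqq I+\sum_{j}\sum_{n\geq1}F(k_j,\dots,k_{j+n-1})\,y^ne_{j,j+n},\\
R&\coloneqq\sum_{j}\sum_{n\geq1}f(k_j,\dots,k_{j+n-1})\,y^ne_{j,j+n},\\
M(x)&\coloneqq I+\sum_j\phi_{k_j}\,y\,e_{j,j+1}.
\end{align*}
Both $P(x)$ and $M(x)$ are congruent to $I$ modulo $x$, the latter because every $k_j$ is at least $2$. Hence Proposition \ref{prop:diff} gives
\[
P(qx)\equiv M(x)P(x)-cx^NR\equiv M(x)P(x)(I-cx^NR)\pmod{x^{N+1}}.
\]
Taking determinants and then formal logarithms, we obtain
\[
\Delta\log\det P(x)\equiv\log\det M(x)-cx^N\tr R\pmod{x^{N+1}}.
\]
We compare the coefficients of $x^Ny^a$. The left side again has no term in $x^N$. On the right, the coefficient of $y^a$ in $\tr R$ is $S$, and
\[
\det M(x)=1+(-1)^{a-1}y^a\prod_j\phi_{k_j}=1+(-1)^ty^a\,\frac{(1-q)^{r+2}x^{r+1-t}}{(1-x)^{r+2}}.
\]
The coefficient of $x^N$ in $x^{r+1-t}/(1-x)^{r+2}$ is $\binom{N+t}{r+1}$. Thus
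\[
cS=(-1)^t\binom{N+t}{r+1}(1-q)^{r+2},
\]
and division by $c=(1-q)^2N$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{btt}
H. Bachmann, Y. Takeyama, and K. Tasaka, \emph{Cyclotomic analogues of finite multiple zeta values}, Compos. Math. \textbf{154} (2018), 2701--2721.

\bibitem{b1}
O. Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem{b2}
O. Bouillot, \emph{The algebra of Hurwitz multizeta functions}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 865--869.

\bibitem{hphpt}
Kh. Hessami Pilehrood, T. Hessami Pilehrood, and R. Tauraso, \emph{On $3$-$2$-$1$ values of finite multiple harmonic $q$-series at roots of unity}, arXiv:2101.03576.

\bibitem{h1}
M. Hirose, \emph{Double shuffle relations for refined symmetric multiple zeta values}, Doc. Math. \textbf{25} (2020), 365--380.

\bibitem{h2}
M. Hirose, \emph{Multitangent functions and symmetric multiple zeta values}, arXiv:2402.13902.

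\bibitem{k}
G. Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory \textbf{129} (2009), 755--788.

\bibitem{m}
T. Maesaka, \emph{An analogue of Hirose's relation for finite multiple harmonic $q$-series at roots of unity}, arXiv:2608.09806.

\bibitem{sy}
S. Seki and S. Yamamoto, \emph{A new proof of the duality of multiple zeta values and its generalizations}, Int. J. Number Theory \textbf{15} (2019), 1261--1265.

\bibitem{tw}
T. Tanaka and N. Wakabayashi, \emph{An algebraic proof of the cyclic sum formula for multiple zeta values}, J. Algebra \textbf{323} (2010), 766--778.

\end{thebibliography}

\end{document}
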